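\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma_r^*}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The asymptotically exact constant in the Jackson--Stechkin
inequality for the uniform metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{n,r}(\delta)$ be the least constant in the Jackson--Stechkin inequality
$E_{n-1}(f)\le K\,\omega_r(f,\delta)$ for the uniform metric. We find its exact
asymptotics as $r\to\infty$, for every $n$ and every step $\delta$ outside an
explicit countable set:
$$
K_{n,r}\Big(\frac{\alpha\pi}{n}\Big)\sim
\begin{cases}
\gamma_r^*:=\binom{r}{\lfloor r/2\rfloor}^{-1}, & \alpha\ge1,\\[1ex]
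\frac{2}{N+1}\cot\frac{\pi}{2N+2}\cdot\big(2\sin\frac{\alpha\pi}{2}\big)^{-r},
& \alpha<1,\quad N=\lfloor\frac{1+\alpha}{2\alpha}\rfloor .
\end{cases}
$$
The second formula is uniform in $n$. The first is uniform for $n=o(\sqrt r)$,
and at $\delta=\frac{2\pi}{n}$ it holds for all $n$ to within $2.5\%$. We also
show that no linear method attains it uniformly in $n$, whatever $\alpha\ge1$ is.
The obstruction comes from the zeros of the Riemann zeta function.
\end{abstract}

\section{Introduction}

The Jackson--Stechkin theorem \cite{s51} bounds the best uniform approximation of
a $2\pi$-periodic function by trigonometric polynomials of degree $\le n-1$
through its $r$-th modulus of smoothness:
$$
E_{n-1}(f)\le K_{n,r}(\delta)\,\omega_r(f,\delta).
$$
Here $K_{n,r}(\delta)$ stands for the least admissible constant. Korneichuk
\cite{k62} showed that $\sup_nK_{n,1}(\frac\pi n)=1$, and Chernykh \cite{c67}
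solved the problem in $L_2$ for $\delta=\frac{2\pi}n$. In the uniform metric, the
dependence on $r$ was found by Foucart, Kryakin and Shadrin \cite{fks}. They
proved that
$$
\frac r{r+1}\,\g\le K_{n,r}\Big(\frac{2\pi}n\Big)<5\g\quad(n\ge2r),\qquad
\g:=\binom r{\lfloor r/2\rfloor}^{-1}\sim\sqrt{\frac{\pi r}2}\,2^{-r},
$$
and conjectured that $\sup_nK_{n,r}(\frac\pi n)=\g$. Babenko and Kryakin
\cite{bk}, see also \cite{bks}, obtained the bounds
\begin{equation}\label{sec}
K_{n,r}\Big(\frac{\alpha\pi}n\Big)\le\sec\frac\pi{2\alpha}\cdot\g\quad(\alpha>1),
\qquad K_{n,r}\Big(\frac\pi n\Big)\le C\sqrt r\,\g .
\end{equation}
Related estimates are in \cite{vz,bz}. For $\delta<\frac\pi n$, the function
$\cos nx$ gives $K_{n,r}(\delta)\ge(2\sin\frac{n\delta}2)^{-r}$, which is
exponentially larger than $\g$. These results leave a gap between the upper and
the lower bounds that does not close as $r$ grows.

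Our main result is the exact asymptotics. For each $n$, as $r\to\infty$,
\begin{equation}\label{mainf}
K_{n,r}\Big(\frac{\alpha\pi}{n}\Big)\sim
\begin{cases}
\g, & \alpha\ge1,\\[1ex]
\frac{2}{N+1}\cot\frac{\pi}{2N+2}\cdot\big(2\sin\frac{\alpha\pi}{2}\big)^{-r},
& \alpha<1,
\end{cases}
\end{equation}
where $N$ is the number of odd positive integers $\le1/\alpha$. In the second line
$\alpha$ must not be a ratio of two odd integers, and this restriction cannot be
dropped. For example, uniformly in $n$,
$$
K_{n,r}\Big(\frac1n\Big)\sim\frac2{\sqrt3}\Big(2\sin\frac12\Big)^{-r},\qquad
K_{n,r}\Big(\frac\pi{2n}\Big)\sim2^{-r/2}.
$$

The proofs treat differences of high order as narrow filters. The modulus
$\omega_r(f,\delta)$ controls any band of frequencies of relative width $r^{-1/2}$
beyond $\pi/\delta$ with a constant $O(2^{-r})$, which is much smaller than $\g$.
For $\delta\ge\frac\pi n$, we start from the smoothing operator of \cite{fks}.
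Instead of inverting it, we remove its error band by band. For $\delta<\frac\pi n$,
the same observation shows that the harmonics $jn>\pi/\delta$ are negligible in
$\Delta^r_\delta f$. What remains is a classical problem on the first coefficient
of a bounded trigonometric polynomial.

\section{Results}

Let $\T=\R/2\pi\mathbb Z$, and let $T_{n-1}$ be the space of real trigonometric
polynomials of degree $\le n-1$. With $\|\cdot\|$ the supremum norm, put
$E_{n-1}(f)=\inf_{\tau\in T_{n-1}}\|f-\tau\|$ and
$$
\omega_r(f,\delta)=\sup_{0<t\le\delta}\|\Delta_t^rf\|,\qquad
\Delta_t^rf(x)=\sum_{i=0}^r(-1)^i\binom ri f(x+it).
$$
We study two constants,
$$
K_{n,r}(\delta)=\sup_{f}\frac{E_{n-1}(f)}{\omega_r(f,\delta)},\qquad
L_{n,r}(\delta)=\inf_\Lambda\sup_{f}\frac{\|f-\Lambda f\|}{\omega_r(f,\delta)},
$$
where $f$ runs over real $C(\T)$ and $\Lambda$ over the bounded linear maps into
$T_{n-1}$. Clearly $K_{n,r}\le L_{n,r}$. All our upper estimates are proved for
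$L_{n,r}$.

\medskip
1) For $\delta\ge\frac\pi n$, the constant conjectured in \cite{fks} is
asymptotically exact for each $n$.

\begin{main}\label{t1}
For all $n,r\ge1$ and $\delta\ge\frac\pi n$,
$$
c_r'\,\g\le K_{n,r}(\delta)\le L_{n,r}(\delta)\le\g+4n\,2^{-r},
$$
where $c'_r=1$ for even $r$ and $c_r'=\frac r{r+1}$ for odd $r$. In particular,
$K_{n,r}(\delta)\sim\g$ as $r\to\infty$, provided $n=o(\sqrt r)$.
\end{main}

The lower bound was proved in \cite{fks} for $\delta\le\frac\pi r$. That condition
fails when $n$ is fixed and $r\to\infty$, so we give a different argument.

\medskip
2) For $0<\alpha<1$, put
$$
S=2\sin\frac{\alpha\pi}2,\qquad N=\Big\lfloor\frac{1+\alpha}{2\alpha}\Big\rfloor,
\qquad A(\alpha)=\frac2{N+1}\cot\frac\pi{2N+2}.
$$
Thus $2N-1\le1/\alpha<2N+1$. We call $\alpha$ \emph{resonant} if $\alpha=a/b$ with
coprime odd integers $a,b$.

\begin{main}\label{t2}
If $0<\alpha<1$ is not resonant, then, uniformly in $n\ge1$,
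$$
\lim_{r\to\infty}S^rK_{n,r}\Big(\frac{\alpha\pi}n\Big)
=\lim_{r\to\infty}S^rL_{n,r}\Big(\frac{\alpha\pi}n\Big)=A(\alpha).
$$
\end{main}

The step function $A$ equals $1$ on $(\frac13,1)$ and $\frac2{\sqrt3}$ on
$(\frac15,\frac13]$. As $\alpha\to0$ it tends to $\frac4\pi$, the limit of the
Favard constants.

\medskip
3) At resonant steps the answer depends on the denominator.

\begin{main}\label{t3}
If $\alpha=a/b<1$ is resonant, then, uniformly in $n$, as $r\to\infty$,
$$
\max\Big\{A(\alpha),\ \sec\frac\pi{2b}\Big\}-o(1)\le
S^rK_{n,r}\Big(\frac{\alpha\pi}n\Big)\le A(\alpha)\sec\frac\pi{2b}+o(1).
$$
In particular, for $\alpha>\frac13$ the limit exists and equals $\sec\frac\pi{2b}$.
\end{main}

4) For $\alpha\ge1$ and unrestricted $n$, we confine the constant to a short
interval. Let $d(\xi)$ be the distance from $\xi$ to the nearest even integer.

\begin{main}\label{t4}
There is an absolute constant $C$ such that, for $n\ge1$, $r\ge16$, $\alpha\ge1$,
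$$
L_{n,r}\Big(\frac{\alpha\pi}n\Big)\le
\Big(1+\frac2\pi\int_\alpha^\infty\frac{d(\xi)^2}{\xi^3}\,d\xi+Cr^{-1/4}\Big)\g .
$$
In particular, for all large $r$ and all $n$,
$$
K_{n,r}\Big(\frac\pi n\Big)<1.15\,\g,\qquad K_{n,r}\Big(\frac{2\pi}n\Big)<1.025\,\g .
$$
\end{main}

The corresponding factors in \eqref{sec} are $C\sqrt r$ and $\sqrt2$.

\medskip
5) For linear methods, the excess over $1$ in Theorem \ref{t4} cannot be removed,
and the range $n=o(\sqrt r)$ in Theorem \ref{t1} is optimal up to a logarithm.

\begin{main}\label{t5}
For every $\alpha\ge1$ there are $\eta>0$ and $r_0$ such that
$$
L_{n,r}\Big(\frac{\alpha\pi}n\Big)\ge(1+\eta)\,\g,\qquad r\ge r_0,\quad
n\ge\sqrt r\ln r .
$$
\end{main}

By Lemma \ref{BF} below, $L_{n,r}(\delta)$ is also the best constant in the
difference Bohr--Favard inequality of \cite{fks}. All five theorems therefore
apply to that inequality too, since the lower bounds for $K_{n,r}$ are lower
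bounds for $L_{n,r}$.

\medskip
6) The upper estimates hold with the same constants in $L_p$, $1\le p<\infty$,
because their proofs use only translations and convolutions. The function
$\cos nx$ then shows that, for $\frac13<\alpha<1$, Theorem \ref{t2} is true in
every $L_p$.

Two questions are not settled here. We do not find the limit for resonant
$\alpha\le\frac13$. More importantly, we do not decide whether
$\sup_nK_{n,r}(\frac{\alpha\pi}n)/\g\to1$ for $\alpha\ge1$. By Theorem \ref{t5},
a positive answer would require a nonlinear method.

\medskip
7) As in \cite{fks}, it suffices to prove the upper estimates of Theorems
\ref{t1} and \ref{t4} for even $r$, since $\omega_{r+1}\le2\omega_r$, and
$\g=2\gamma_{r+1}^*$ for odd $r$. Below, $C$ and $c$ denote positive constants
that never depend on $r$ or $n$. In \S\S\ref{smult}--\ref{slarge} they are
absolute.

\section{Multipliers}\label{smult}

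1) We rescale so that the largest step is $\pi$. For a finite sum
$f(x)=\sum c_\xi e^{i\xi x}$ with real frequencies, and a function
$m:\R\to\mathbb C$, put $m(D)f=\sum m(\xi)c_\xi e^{i\xi x}$. Let
$[m]\in[0,\infty]$ be the least constant such that
$$
\|m(D)f\|\le[m]\,\omega_r(f,\pi)
$$
for all such $f$, the norms being taken over $\R$. This quantity depends on $r$.
It satisfies the triangle inequality for sums and for integrals.

\begin{lemma}\label{red}
If $m(\xi)=1$ for $|\xi|\ge\alpha$, then $L_{n,r}(\frac{\alpha\pi}n)\le[m]$ for
all $n$.
\end{lemma}

\begin{proof}
Take $\Lambda f=\operatorname{Re}\sum_{|l|<n}(1-m(\frac{\alpha l}n))\hat f(l)e^{ilx}$.
If $f$ is a real trigonometric polynomial, the definition of $[m]$ applied to
$f(\alpha x/n)$ gives $\|f-\Lambda f\|\le[m]\,\omega_r(f,\frac{\alpha\pi}n)$. Such
$f$ are dense in $C(\T)$.
\end{proof}

2) The central difference of order $r$ with step $t$ has the symbol
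$$
s_t(\xi)=\big(2i\sin\tfrac{t\xi}2\big)^r .
$$
If $u(\xi)=\int\kappa(x)e^{-i\xi x}dx$, we write $\|u\|_A=\|\kappa\|_1$. Then
\begin{equation}\label{basic}
[s_t]\le1\quad(0<t\le\pi),\qquad [um]\le\|u\|_A\,[m].
\end{equation}

\begin{lemma}\label{norms}
{\rm a)} If $u$ is Lipschitz on $\R$ and is supported in an interval of length
$\ell$, then $\|u\|_A\le\ell\,\|u'\|_\infty$.

{\rm b)} Let $g$ be even, continuous, and convex on $[0,\infty)$, with $g(0)=1$
and $g(\xi)=0$ for $|\xi|\ge h$. For every trigonometric polynomial
$q=\sum q_je^{ijx}$,
$$
\Big\|\sum_jq_j\,g(\cdot-jh)\Big\|_A=\frac1{2\pi}\int_0^{2\pi}|q| .
$$
\end{lemma}

\begin{proof}
Part a) follows from the Carlson--Beurling inequality
$\|u\|_A^2\le\|u\|_2\|u'\|_2$. In b), P\'olya's criterion shows that $g$ is the
Fourier transform of a probability density $P$. The kernel in question is
$P(x)q(hx)$. Since $g(jh)=0$ for $j\ne0$, the integral $\int P(x)F(hx)\,dx$ is the
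mean value of $F$ for every $F\in C(\T)$. Take $F=|q|$.
\end{proof}

3) The next lemma gives the cost of a narrow band.

\begin{lemma}\label{bands}
Let $b\ge1$ and $\e=\frac1{2\sqrt r}$, and let $m$ be locally Lipschitz for
$|\xi|\ge b/2$. Put
$$
I_j=\{\xi:\ be^{(j-1)\e}\le|\xi|\le be^{(j+1)\e}\},\qquad
M_j=\operatorname*{ess\,sup}_{I_j}\big(|m(\xi)|+\e|\xi m'(\xi)|\big).
$$
Then there is a function $\widetilde m$, equal to $m$ for $|\xi|\ge b$, with
$[\widetilde m]\le C2^{-r}\sum_{j\ge0}M_j$.
\end{lemma}

\begin{proof}
The functions $\chi_j(\xi)=(1-|\e^{-1}\ln(|\xi|/b)-j|)_+$, $j\ge0$, are supported
in $I_j$, and their sum is $1$ for $|\xi|\ge b$. Put
$\widetilde m=\sum m\chi_j$ and $t_j=\pi/(be^{j\e})\le\pi$.

On $I_j$ we have $t_j|\xi|/2=\frac\pi2e^v$ with $|v|\le\e\le\frac12$. Hence
$$
|s_{t_j}|\ge2^re^{-Cr\e^2}\ge c\,2^r,\qquad
|\xi s'_{t_j}/s_{t_j}|\le Cr\e\le C/\e .
$$
So $u_j=m\chi_j/s_{t_j}$ satisfies $|u_j'|\le C2^{-r}M_jt_j/\e$. Its support lies
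in two intervals of length $\le C\e/t_j$. By \eqref{basic} and
Lemma \ref{norms}a), $[m\chi_j]\le\|u_j\|_A\le C2^{-r}M_j$.
\end{proof}

\section{Stechkin inequality for $\delta\ge\frac\pi n$}\label{slarge}

1) Let $r$ be even. The $2\pi$-periodic function $J(u)=\g(2\sin\frac u2)^r$ has
mean value $1$. Put
$$
W(\xi)=\frac2\pi\int_0^\pi\Big(1-\frac t\pi\Big)J(t\xi)\,dt,\qquad V=1-W .
$$
This $W$ is the symbol of the smoothing operator of \cite{fks}. By \eqref{basic},
$[W]\le\g$.

\begin{lemma}\label{V}
For $|\xi|\ge\frac12$, we have $0\le V(\xi)\le d(\xi)^2/\xi^2$ and
$|V'(\xi)|\le C/\xi^2$.
\end{lemma}

\begin{proof}
The function $Q(u)=\int_0^u(1-J)$ is odd and $2\pi$-periodic. It is concave on
$[0,\pi]$ and vanishes at both ends, so $0\le Q(u)\le u$ there. Integration by
parts gives
$$
V(\xi)=\frac2{\pi^2\xi^2}\int_0^{\pi\xi}Q(u)\,du
=\frac2{\pi^2\xi^2}\int_0^{\pi d(\xi)}Q(u)\,du ,
$$
and both claims follow.
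\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{t1}]
We may take $\delta=\frac\pi n$ and assume that $f$ is a trigonometric polynomial.
With $\Lambda f=\sum_{|l|<n}V(l/n)\hat f(l)e^{ilx}$, we have
$$
f-\Lambda f=W(D/n)f+\sum_{|l|\ge n}V(l/n)\hat f(l)e^{ilx}.
$$
The first term is at most $\g\omega_r(f,\delta)$ in norm. For $|l|\ge n$, the
difference with step $\pi/|l|$ shows that $|\hat f(l)|\le2^{-r}\omega_r(f,\delta)$.
Finally, $\sum_{|l|\ge n}V(l/n)\le\sum_{|l|\ge n}n^2/l^2\le4n$.
\end{proof}

2) For large $n$ the frequencies must be treated in groups.

\begin{proposition}\label{m0}
For $r\ge16$ and $\alpha\ge1$ there is a function $m$, equal to $1$ for
$|\xi|\ge\alpha$, such that
$$
[m]\le\Big(1+\frac2\pi I(\alpha)+Cr^{-1/4}\Big)\g,\qquad
I(\alpha)=\int_\alpha^\infty\frac{d(\xi)^2}{\xi^3}\,d\xi .
$$
\end{proposition}

\begin{proof}
As explained in \S2, we may assume that $r$ is even. Let $\rho=r^{-1/4}\le\frac12$
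and $w(y)=(1-|y|/\rho)_+$. For $y\ge1$ put
$$
m_y(\xi)=\tfrac12\,w(|\xi|/y-1)\,J(\pi\xi/y).
$$
Apply Lemma \ref{norms}b) with $g(\xi)=w(\xi/y)$, $h=y$, $q=\cos x$, and then
\eqref{basic} with $t=\pi/y$. This gives $[m_y]\le\frac2\pi\g$. By Lemma \ref{V},
the even function
$$
U(\xi)=\int_\alpha^\infty V(y)\,m_y(\xi)\,\frac{dy}y
$$
satisfies $[U]\le\frac2\pi I(\alpha)\g$.

It remains to estimate $R=V-U$. For $\xi>0$,
$$
U(\xi)=\int_0^{\xi/\alpha}V(\xi/v)\lambda(v)\,dv,\qquad
\lambda(v)=\frac{w(v-1)J(\pi v)}{2v}.
$$
On $[0,2]$, the function $\frac12J(\pi v)$ is a probability density bounded by
$C\sqrt r\,e^{-cr(v-1)^2}$. Also $|1-w(v-1)/v|\le C|v-1|/\rho$. Hence $\lambda$ is
supported in $[1-\rho,1+\rho]$, and
$$
0\le\lambda\le C\sqrt r,\qquad
\Big|\int\lambda-1\Big|\le\frac C{\rho\sqrt r}=C\rho .
$$
Lemma \ref{V} now gives
$$
\begin{array}{lll}
|R|\le C\rho/\xi,&|\xi R'|\le C/\xi,&\text{for }\xi\ge\alpha(1+\rho),\\[.5ex]
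|R|\le C,&|\xi R'|\le C\sqrt r,&\text{for }\alpha/2\le\xi\le\alpha(1+\rho).
\end{array}
$$
Apply Lemma \ref{bands} to $R$ with $b=\alpha$. For $j\le1+\rho/\e$ we have
$M_j\le C$, and for the other $j$ we have $M_j\le C\rho e^{-j\e}$. Thus
$\sum M_j\le C\rho\sqrt r$, and $[\widetilde R]\le C\rho\g$. The function
$m=W+U+\widetilde R$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The general estimate follows from Proposition \ref{m0} and Lemma \ref{red}. For
the numerical values, note that
$$
I(1)-I(2)=\ln2-\tfrac12<0.1932,\qquad I(2)-I(3)=\ln\tfrac32-\tfrac7{18}<0.0166 .
$$
Bounding $\xi^{-3}$ by its chord on each interval $[2j-1,2j+1]$, we get
$$
I(3)\le\tfrac13\big(\tfrac74\zeta(3)-2-\tfrac1{27}\big)<0.0222 .
$$
So $\frac2\pi I(1)<0.148$ and $\frac2\pi I(2)<0.0248$.
\end{proof}

\section{Stechkin inequality for $\delta<\frac\pi n$}\label{ssmall}

In this section and the next, $0<\alpha<1$ is fixed, and
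$$
\theta=\frac{\alpha\pi}2,\qquad M=2N+2,\qquad x_l=\frac{2\pi l}M,\qquad
A=A(\alpha)=\frac4M\cot\frac\pi M .
$$
Put $A'=A$ if $\alpha$ is not resonant, and $A'=A\sec\frac\pi{2b}$ if $\alpha=a/b$
is resonant. The following proposition contains the upper estimates of Theorems
\ref{t2} and \ref{t3}.

\begin{proposition}
$\displaystyle\limsup_{r\to\infty}\ \sup_n\,S^rL_{n,r}\Big(\frac{\alpha\pi}n\Big)\le A'$.
\end{proposition}

\begin{proof}
1) \emph{A periodic kernel.} Fix $\e>0$. The measure
$\nu=\frac2M\sum_{l=0}^{M-1}\sin x_l\cdot\delta_{x_l}$ on $\T$ has total variation
$A$. The integral $\int e^{-ijx}d\nu$ equals $\mp i$ if $j\equiv\pm1\pmod M$, and
$0$ otherwise. In the resonant case, replace $\nu$ by the average of its
translates by $\pm\frac\pi{2b}$, divided by $\cos\frac\pi{2b}$. This preserves the
coefficients with $j=\pm1$ and annihilates those for which $j$ is an odd multiple
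of $b$.

Now take a Fej\'er mean of high order, normalize it, and translate it. We obtain a
real polynomial $q=\sum_{j\in\Sigma}q_je^{ijx}$ with
$$
\frac1{2\pi}\int_0^{2\pi}|q|\le A'+\e,\qquad q_{\pm1}=(\pm i)^{-r}.
$$
The finite set $\Sigma$ and the moduli $|q_j|$ do not depend on $r$. For
$j\in\Sigma\setminus\{\pm1\}$ we have $|j|\alpha\ge(2N+1)\alpha>1$, and $j\alpha$
is not an odd integer. We can therefore choose $\beta>0$ and $\lambda\in(0,1)$
such that $2\beta<\min(\alpha,1-\alpha)$ and
\begin{equation}\label{nonres}
|\xi|>1,\quad\big|\sin\tfrac{\pi\xi}2\big|\le\lambda\qquad\text{whenever }
|\xi-j\alpha|\le2\beta,\ \ j\in\Sigma\setminus\{\pm1\}.
\end{equation}

2) \emph{The main term.} Put
$$
g(y)=\Big(\frac{\sin\theta}{\sin\frac\pi2(\alpha+y)}\Big)^r,\qquad0\le y\le\beta .
$$
This function is convex and decreasing. Continue it along its tangent at $\beta$
until it reaches zero, then by zero, and extend it evenly. The tangent piece has
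length $O(1/r)$. So, for large $r$, the support of $g$ lies in
$[-2\beta,2\beta]$. Also $|g'|\le Cr$. Define
$$
m_1(\xi)=S^{-r}s_\pi(\xi)\sum_{j\in\Sigma}q_j\,g(\xi-j\alpha).
$$
By \eqref{basic} and Lemma \ref{norms}b) with $h=\alpha$,
\begin{equation}\label{m1}
[m_1]\le(A'+\e)S^{-r}.
\end{equation}
Write $m_1=m_2+m_3$, where $m_2$ consists of the terms with $j=\pm1$. For
$|\xi|\ge\alpha$,
$$
m_2(\xi)=\Big(\frac{\sin\frac\pi2|\xi|}{\sin\theta}\Big)^rg(|\xi|-\alpha).
$$
Thus $m_2=1$ for $\alpha\le|\xi|\le\alpha+\beta$. Over the next interval, of
length $O(1/r)$, it passes from $1$ to $0$ with $|m_2|\le C$ and $|m_2'|\le Cr$.
After that it vanishes. Let $m_4=1-m_2$ for $|\xi|\ge\alpha$, and $m_4=0$
elsewhere. Then
$$
m:=m_1-m_3+m_4=1\qquad\text{for }|\xi|\ge\alpha .
$$

3) \emph{The remainders.} Proposition \ref{m0} provides a function $m_0$, equal to
$1$ for $|\xi|\ge1$, with $[m_0]\le C\sqrt r\,2^{-r}$. By \eqref{nonres}, we have
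$m_3=m_3m_0$ and $|m_3'|\le Cr(2\lambda)^rS^{-r}$. The support of $m_3$ lies in a
fixed bounded interval, so
$$
[m_3]\le\|m_3\|_A[m_0]\le Cr^{3/2}\lambda^rS^{-r}=o(S^{-r}).
$$
Let $\psi$ be the even trapezoid that equals $1$ on $[-1,1]$ and vanishes for
$|\xi|\ge2-\alpha-\beta$. Since $m_4=1$ for $|\xi|\ge1$, we have
$$
m_4=m_4\psi+(1-\psi)m_0 .
$$
On the support of $m_4\psi$ we have $\alpha+\beta\le|\xi|\le2-\alpha-\beta$. There
$|s_\pi'/s_\pi|\le Cr$ and $|s_\pi|\ge S_1^r$, where
$S_1=2\sin\frac\pi2(\alpha+\beta)>S$. Hence
$$
[m_4]\le\|m_4\psi/s_\pi\|_A+(1+\|\psi\|_A)[m_0]
\le CrS_1^{-r}+C\sqrt r\,2^{-r}=o(S^{-r}).
$$
Together with \eqref{m1}, this gives $[m]\le(A'+\e+o(1))S^{-r}$. Apply
Lemma \ref{red} and let $\e\to0$.
\end{proof}

\section{Lower estimates}

1) The number $A$ is the largest first coefficient of a trigonometric polynomial
of degree $2N-1$ bounded by $1$, a classical fact (see Mulholland \cite{m53}). We
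need a bound for the other coefficients of an extremal polynomial, so we construct
one. The construction is the interpolation of the sign function familiar from
Vaaler \cite{v85}.

\begin{lemma}\label{poly}
There is a polynomial $p(x)=\sum p_j\sin jx$, with $j=1,3,\dots,2N-1$, such that
$\|p\|\le1$, $p_1=A$, and $|p_j|\le\frac8{\pi j}$.
\end{lemma}

\begin{proof}
Put
\begin{align*}
F(x)&=\frac{\sin^2\frac{Mx}2}{M^2\sin^2\frac x2}
=\frac1M\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)e^{ijx},\\
G(x)&=\frac2{M^2}\sin^2\frac{Mx}2\cot\frac x2
=\frac2{M^2}\Big(\sum_{j=1}^{M-1}\sin jx+\frac12\sin Mx\Big),\\
p(x)&=\sum_{l=1}^N\big[F(x-x_l)-F(x+x_l)\big]
+\cot\frac\pi M\cdot\big[G(x)-G(x-\pi)\big].
\end{align*}
The sum $\sum_{l=1}^N\sin jx_l$ equals $\cot\frac{\pi j}M$ for odd $j$ and $0$ for
even $j$. So $p$ contains only sines of odd order $j<M$, with
$$
p_j=\frac4M\Big[\Big(1-\frac jM\Big)\cot\frac{\pi j}M+\frac1M\cot\frac\pi M\Big].
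$$
This gives $p_{M-1}=0$ and $p_1=A$. Each of the two terms in the brackets is at
most $\frac M{\pi j}$ in modulus, so $|p_j|\le\frac8{\pi j}$.

Every bracket in the definition of $p$ is nonnegative on $[0,\pi]$. Also
$p(0)=p(\pi)=0$, and $p(x_l)=1$, $p'(x_l)=0$ for $1\le l\le N$. By Rolle's theorem,
$p'$ has $N-1$ further zeros between these points. It is a cosine polynomial of
degree $\le2N-1$, so these $2N-1$ zeros are simple, and it has no others in
$(0,\pi)$. As $p$ increases on $[0,x_1]$, its local maxima in $(0,\pi)$ are exactly
the $x_l$. Thus $0\le p\le1$ on $[0,\pi]$.
\end{proof}

\begin{proposition}\label{low1}
For every $0<\alpha<1$, we have $S^rK_{n,r}(\frac{\alpha\pi}n)\ge A-o(1)$,
uniformly in $n$.
\end{proposition}

\begin{proof}
Take
$$
f(x)=\sum_jp_j(2\sin j\theta)^{-r}\sin\big(jnx-\tfrac{r\pi}2\big).
$$
Since $f(x+\frac\pi n)=-f(x)$, the alternation theorem gives $E_{n-1}(f)=\|f\|$.
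For $3\le j\le2N-1$ we have $\theta<j\theta\le\frac\pi2$, so
$\|f\|=(A+o(1))S^{-r}$. It remains to show that
$\omega_r(f,\frac{\alpha\pi}n)\le1$.

The central difference of $f$ with step $2y/n$, where $0<y\le\theta$, equals
$$
\sum_jp_jz_j\sin jnx,\qquad
z_j=\Big(\frac{\sin jy}{\sin j\theta}\Big)^r
=\exp\Big(-r\int_y^\theta j\cot ju\,du\Big).
$$
On $(0,\frac\pi2]$ the function $u\cot u$ decreases. It is at least
$1-(2u/\pi)^2$, because $1-u\cot u$ is a series in $u^2$ with positive
coefficients. Hence
$$
\big(1-(j\alpha)^2\big)\cot u\le j\cot ju\le\cot u,\qquad0<u\le\theta .
$$
By the inequality between the weighted means, it follows that
$$
z_1\le z_j\le z_1^{\,1-(j\alpha)^2}\le z_1+(j\alpha)^2(1-z_1).
$$
So the norm of the difference is at most
$z_1\|p\|+(1-z_1)\sum_{j\ge3}|p_j|(j\alpha)^2$. This does not exceed $1$, since
$$
\sum_{j\ge3}|p_j|(j\alpha)^2\le\frac8\pi\,\alpha^2(N^2-1)
\le\frac8\pi\,\frac{N^2-1}{(2N-1)^2}\le\frac8{3\pi}<1 .\qedhere
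$$
\end{proof}

This completes the proof of Theorem \ref{t2}. For Theorem \ref{t3} we need one
more example.

\begin{proposition}
If $\alpha=a/b<1$ is resonant, then
$S^rK_{n,r}(\frac{\alpha\pi}n)\ge\sec\frac\pi{2b}-o(1)$, uniformly in $n$.
\end{proposition}

\begin{proof}
Let $u(x)=\sec\frac\pi{2b}\,\sin x$. Any two of the $b$ numbers $u(x+2\pi l/b)$
differ by at most $2$, since $|\sin\frac{\pi l}b|\le\cos\frac\pi{2b}$. Let $-w(x)$
be the midpoint of their range. Then $w$ is continuous, $\|u+w\|\le1$, and
$w(x+\frac{2\pi}b)=w(x)=-w(x+\pi)$.

A Fej\'er mean of $u+w$ is a polynomial $p=p_1\sin x+v$ with $\|p\|\le1$, where
$p_1$ is as close to $\sec\frac\pi{2b}$ as we wish. The frequencies $j$ of $v$ are
odd multiples of $b$, so $\cos j\theta=0$ for each of them. Also $\|v\|\le1$,
because $v$ is an average of $b$ translates of $p$. Put
$$
f(x)=p_1S^{-r}\sin\big(nx-\tfrac{r\pi}2\big)+2^{-r}v(nx-r\theta).
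$$
As before, $E_{n-1}(f)=\|f\|=(p_1+o(1))S^{-r}$.

The central difference of $f$ with step $2y/n$, $0<y\le\theta$, is
$zp_1\sin nx+v_y(nx)$. Here $z=(\sin y/\sin\theta)^r$, and $v_y$ is obtained from
$v$ by multiplying the $j$-th coefficient by $\cos^r\!\big(j(\theta-y)\big)$. Thus
$v_y$ is an average of translates of $v$, and $\|v_y\|\le1$. If
$\theta-y\ge r^{-2/3}$, then $z=o(1)$. Otherwise $v_y=v+o(1)$, and the difference
equals $zp(nx)+(1-z)v(nx)+o(1)$. In both cases its norm is at most $1+o(1)$.
\end{proof}

2) We turn to $\delta\ge\frac\pi n$. Here it is convenient to use discontinuous
test functions. Their moduli of smoothness are defined by true suprema, not
essential ones.

\begin{lemma}\label{borel}
Let $\mu$ be a real measure on $\T$ such that
$|\int f\,d\mu|\le B\,\omega_r(f,\delta)$ for all $f\in C(\T)$. Then the same
inequality holds for all bounded Borel functions $f$.
\end{lemma}

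\begin{proof}
By the Hahn--Banach and Riesz theorems, there is a measure $\nu$ on
$\T\times[0,\delta]$ with $\|\nu\|\le B$ such that
$\int f\,d\mu=\int\Delta_t^rf(x)\,d\nu(x,t)$ for all $f\in C(\T)$. Each side is the
integral of $f$ against a finite Borel measure on $\T$. These two measures
coincide, so the identity holds for bounded Borel $f$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{t1}]
Choose $y_1,\dots,y_{2n}$ so that $\pi,y_1,\dots,y_{2n}$ are linearly independent
over $\mathbb Q$, and let $X$ be the rational span of these numbers. Since
$\dim T_{n-1}=2n-1$, some nonzero measure $\mu=\sum c_j\delta_{y_j}$ annihilates
$T_{n-1}$. It satisfies the hypothesis of Lemma \ref{borel} with
$B=\|\mu\|K_{n,r}(\delta)$.

Let $\ell$ be the $\mathbb Q$-linear function on $X$ with $\ell(\pi)=0$ and
$\ell(y_j)=\operatorname{sgn}c_j$. Put $f=\operatorname{sgn}\ell$ on the countable
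set $X$, and $f=0$ elsewhere. This is a $2\pi$-periodic Borel function with
$\int f\,d\mu=\|\mu\|$.

If two of the points $x+it$, $0\le i\le r$, lie in $X$, then all of them do. In
that case $f_i=f(x+it)$ is monotone in $i$, and
$$
|\Delta^r_tf(x)|\le\sum_{i=0}^{r-1}\binom{r-1}i|f_{i+1}-f_i|\le2/\gamma_{r-1}^* .
$$
Otherwise $|\Delta^r_tf(x)|\le1/\g\le2/\gamma^*_{r-1}$. Hence
$K_{n,r}(\delta)\ge\frac12\gamma_{r-1}^*=c_r'\g$.
\end{proof}

\section{Linear methods and the zeros of $\zeta$}

1) Let $T_{n-1}^\perp$ be the space of $f\in C(\T)$ orthogonal to $T_{n-1}$.

\begin{lemma}\label{BF}
The number $L=L_{n,r}(\delta)$ is the least constant $B$ in the inequality
$\|f\|\le B\,\omega_r(f,\delta)$, $f\in T_{n-1}^\perp$. Moreover, there is
$\tau\in T_{n-1}$ such that $\|f-f*\tau\|\le L\,\omega_r(f,\delta)$ for all
$f\in C(\T)$.
\end{lemma}

\begin{proof}
Averaging a linear method over translations does not increase its constant, and
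turns it into a convolution with a polynomial from $T_{n-1}$. Such a convolution
annihilates $T_{n-1}^\perp$, so $B\le L$. Conversely, as in Lemma \ref{borel},
there is $\nu$ with $\|\nu\|\le B$ and $f(0)=\int\Delta^r_tf(x)\,d\nu$ on
$T_{n-1}^\perp$. On $C(\T)$, the difference of the two sides is a functional that
vanishes on $T_{n-1}^\perp$. It therefore has the form $(f*\tau)(0)$ with
$\tau\in T_{n-1}$, and $\|f-f*\tau\|\le B\,\omega_r(f,\delta)$.
\end{proof}

2) Fix $\alpha\ge1$. Let $\mathcal G$ be the space of real even Schwartz functions
$g$ whose Fourier transform $\hat g(\xi)=\int g(x)e^{-i\xi x}dx$ has compact
support in $\{|\xi|>\alpha\}$. The limit of the normalized central difference of
$g$ at $0$ is an alternating sum. By Poisson's formula,
$$
G_tg:=\sum_{l\in\mathbb Z}(-1)^lg(lt)
=\frac2t\sum_{j=1,3,5,\dots}\hat g\Big(\frac{j\pi}t\Big).
$$
This is continuous in $t$ and vanishes for small $t$. Put $G_0g=0$.

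\begin{lemma}\label{zeta}
There is $g\in\mathcal G$ with $g(0)>\max_{0\le t\le\pi}G_tg$.
\end{lemma}

The proof follows Landau's method for oscillation theorems in prime number theory.
We use three classical facts.
\begin{itemize}
\item If the Mellin transform of a positive measure on $(0,\pi]$ has a finite
abscissa of convergence, then this abscissa is a singular point (Landau; see
\cite[Ch.~II, \S5]{w41}).
\item The function $(z-1)\zeta(z)$ has no real positive zeros.
\item Counted with multiplicity, $\zeta$ has $\sim\frac T{2\pi}\ln T$ zeros with
$0<\operatorname{Re}z<1$ and $0<\operatorname{Im}z\le T$
(Riemann--von Mangoldt; see \cite[Ch.~IX]{t86}).
\end{itemize}

\begin{proof}
Suppose that $g(0)\le\max_tG_tg$ for all $g\in\mathcal G$. By the Hahn--Banach
theorem, there is a probability measure $\phi$ on $[0,\pi]$ with
$g(0)=\int G_tg\,d\phi(t)$ for all $g\in\mathcal G$. Consider the locally finite
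positive measure
$$
w=\int_{(0,\pi]}\frac2t\sum_{j=1,3,5,\dots}\delta_{j\pi/t}\ d\phi(t)
$$
on $[1,\infty)$. Since $g(0)=\frac1\pi\int_0^\infty\hat g$, we have $dw=d\xi/\pi$
on $(\alpha,\infty)$. For $\operatorname{Re}z>1$, we compute $\int\xi^{-z}dw$ in two
ways and obtain
\begin{equation}\label{mellin}
H(z)=2\pi^{-z}(1-2^{-z})(z-1)\zeta(z)\,\Phi(z),
\end{equation}
where
$$
H(z)=(z-1)\int_{[1,\alpha]}\xi^{-z}dw+\frac{\alpha^{1-z}}\pi,\qquad
\Phi(z)=\int_{(0,\pi]}t^{z-1}d\phi(t).
$$
The function $H$ is entire of exponential type, and $H(1)\ne0$.

By \eqref{mellin}, $\Phi$ has a meromorphic continuation with no pole on the
positive real axis. By Landau's theorem, the integral defining $\Phi$ converges,
and is analytic, for $\operatorname{Re}z>0$. Hence $H$ vanishes at every zero of
$\zeta$ in that half-plane, with at least the same multiplicity. But Jensen's
formula shows that $H$ has only $O(T)$ zeros in $|z|\le T$. This contradicts the
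Riemann--von Mangoldt formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
1) Take $g$ from Lemma \ref{zeta}. Let $\operatorname{supp}\hat g\subset[-R,R]$ and
$t_0=\frac\pi{2R}$, so that $G_tg=0$ for $t\le t_0$. Multiplying $g$ by a small
positive number, we may assume that
$$
\sum_l|g(x+lt)|\le\tfrac14,\qquad x\in\R,\quad t_0\le t\le\pi .
$$
Put $\sigma=\max_{[0,\pi]}G_tg\in[0,\frac14]$, and add a spike to $g$:
$$
F=(1-\sigma)\mathbf 1_{\{0\}}+g,\qquad F(0)=1+2\eta,\quad\eta>0 .
$$

2) We claim that $\g\,\omega_r(F,\pi)\le1+o(1)$. Let $a_i=\g\binom ri$, with
$a_i=0$ outside $0\le i\le r$. Then $0\le a_i\le1$ and
$\max_i|a_{i+1}-a_i|\to0$.

For $t\le t_0$, we have $|s_t|\le2^{r/2}$ on the support of $\hat g$. So
$\g\|\Delta_t^rg\|=o(1)$, while the spike contributes at most $1$.

Let $t_0\le t\le\pi$. If no point $x+it$ is $0$, then
$\g|\Delta_t^rF(x)|\le\frac14$. If $x=-jt$ with $0\le j\le r$, then
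$$
(-1)^j\g\Delta_t^rF(x)=(1-\sigma)a_j+\sum_l(-1)^la_{j+l}\,g(lt)
=a_j(1-\sigma+G_tg)+o(1).
$$
The error is uniform in $j$ and $t$, because $\sum_l|l\,g(lt)|\le C$. Since
$\frac12\le1-\sigma+G_tg\le1$, the claim follows.

3) Now periodize. Let $T=2\pi n/\alpha$ and $F_T=\sum_lF(\cdot+lT)$. Then
$\|F_T\|\le C$, and $|F_T-F|\le CT^{-2}$ on $[-\frac34T,\frac34T]$.

To estimate $\Delta^r_tF_T(x)$, we may assume that $|x+\frac{rt}2|\le\frac T2$. The
points $x+it$ with $|i-\frac r2|\le\frac T{4\pi}$ then lie in
$[-\frac34T,\frac34T]$. We have $\sum_ia_i\le C\sqrt r$, and by Hoeffding's
inequality the sum of $a_i$ over the remaining $i$ is at most
$C\sqrt r\exp(-\frac{n^2}{2\alpha^2r})$. For $n\ge\sqrt r\ln r$, it follows that
$$
\g\,\omega_r(F_T,\pi)\le1+o(1),\qquad F_T(0)=1+2\eta+o(1).
$$
The function $f(x)=F_T(nx/\alpha)$ is a bounded $2\pi$-periodic Borel function.
Its Fourier coefficients are proportional to $\hat g(\alpha l/n)$, so they vanish
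for $|l|<n$. Take $\tau$ from Lemma \ref{BF}, with $\delta=\frac{\alpha\pi}n$, and
apply Lemma \ref{borel} to the functional $f(0)-(f*\tau)(0)$. Since $f*\tau=0$, we
get
$$
1+2\eta+o(1)\le L_{n,r}\Big(\frac{\alpha\pi}n\Big)\,\frac{1+o(1)}{\g},
$$
which proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bk} A.\,G. Babenko, Yu.\,V. Kryakin, On $T_{2n-1}^\perp$ spaces,
arXiv:0812.2744.

\bibitem{bks} A.\,G. Babenko, Yu.\,V. Kryakin, P.\,T. Staszak, Special moduli of
continuity and the constant in the Jackson--Stechkin theorem,
\emph{Constr. Approx.} 38 (2013), 339--364.

\bibitem{bz} M.\,V. Babushkin, V.\,V. Zhuk, On the constants in inequalities of the
generalized Jackson theorem type, \emph{J. Math. Sci.} 200 (2014), 532--550.

\bibitem{c67} N.\,I. Chernykh, On the best approximation of periodic functions by
trigonometric polynomials in $L_2$, \emph{Mat. Zametki} 2 (1967), 513--522.

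\bibitem{fks} S. Foucart, Yu. Kryakin, A. Shadrin, On the exact constant in the
Jackson--Stechkin inequality for the uniform metric, \emph{Constr. Approx.} 29
(2009), 157--179; arXiv:math/0612283.

\bibitem{k62} N.\,P. Korneichuk, The exact constant in Jackson's theorem on best
uniform approximation of continuous periodic functions,
\emph{Dokl. Akad. Nauk SSSR} 145 (1962), 514--515.

\bibitem{m53} H.\,P. Mulholland, On two extremum problems for polynomials on the
unit circle, \emph{J. London Math. Soc.} 31 (1956), 191--199.

\bibitem{s51} S.\,B. Stechkin, On the order of the best approximations of
continuous functions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 219--242.

\bibitem{t86} E.\,C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., Oxford, 1986.

\bibitem{v85} J.\,D. Vaaler, Some extremal functions in Fourier analysis,
\emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.

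\bibitem{vz} O.\,L. Vinogradov, V.\,V. Zhuk, The rate of decrease of constants in
Jackson type inequalities in dependence of the order of modulus of continuity,
\emph{Zap. Nauchn. Sem. POMI} 383 (2010), 33--52.

\bibitem{w41} D.\,V. Widder, \emph{The Laplace Transform}, Princeton, 1941.

\end{thebibliography}
\end{document}
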